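\documentclass{article}
\usepackage{amssymb,amsmath}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\mgbar{\overline{M}_g}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{General curves on non-ruled surfaces: a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a curve of genus $g$ with general moduli which moves in a linear system on a non-ruled surface $Y$. We prove that $g\le 15$ if $C^2\ge 7$ and $h^0(K_Y-C)=0$, and also if $C^2\ge g/2+1$. As a consequence, Sernesi's bound $g\le 19$ for surfaces of general type is replaced by the optimal bound $g\le 15$, and the Castelnuovo inequality disappears from his hypotheses.
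\end{abstract}

\section*{Introduction}

\textbf{Notation:} The ground field is $\mathbb{C}$. A \emph{non-ruled surface} is a projective nonsingular surface of non-negative Kodaira dimension. The Hilbert function of a projective variety $X$ is denoted by $h_X$.

\medskip

The moduli space $\mgbar$ is uniruled exactly when a general curve $C$ of genus $g$ moves in a linear system on a surface $Y$ which is not irrational ruled. Sernesi \cite{Se} asked how the geometry of $Y$ restricts $g$. His main result \cite[Theorem 7.1]{Se} concerns surfaces of general type whose minimal model $Z$ satisfies $K_Z^2\ge 3\chi(\O_Z)-10$. It gives $g\le 19$ under any one of the conditions (a), (b), (c) of Theorem \ref{T:B} below. Surfaces violating this inequality were left open. The case of complete intersections was examined by Benzo \cite{Be}.

Further restrictions come from the Kodaira dimension of $\mgbar$. This space is of general type for $g\ge 22$ \cite{HM,EH87,FJP}. Farkas \cite{Fa} has recently proved the same for $g=19,20$, and has given a virtual computation for $g=21$. These results lower Sernesi's bound to $18$. On the other side, Bruno and Verra \cite{BV} found a net of general curves of genus $15$ on a canonical surface, and Farkas and Verra \cite{FV} proved that $\overline{M}_{16}$ is uniruled. The Kodaira dimension is unknown for $g=17,18$.

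We prove the following, without using any result on the Kodaira dimension of $\mgbar$.

\begin{theorem}\label{T:A}
Let $C$ be a general curve of genus $g\ge 3$ moving in a positive dimensional linear system on a non-ruled surface $Y$. Suppose that either
\begin{itemize}
\item[(i)] $C^2\ge 7$ and $h^0(K_Y-C)=0$, or
\item[(ii)] $C^2\ge \frac g2+1$.
\end{itemize}
Then $g\le 15$.
\end{theorem}

This yields the optimal form of Sernesi's theorem.

\begin{theorem}\label{T:B}
Let $C$ be a general curve of genus $g\ge 3$ moving in a linear system on an arbitrary non-ruled surface $Y$. Each of the conditions
\begin{itemize}
\item[(a)] $\dim|C|\ge 2$,
\item[(b)] $\dim|C|=1$, $h^0(K_Y-C)=0$ and $C^2\ge \frac{g-1}2$,
\item[(c)] $\dim|C|=1$ and $h^1(C,\O_C(2C))=0$
\end{itemize}
implies $g\le 15$. In each of the three cases $g=15$ occurs, on a surface of general type.
\end{theorem}

Thus a general curve of genus $16$ moves in a pencil on some non-ruled surface, but never in a net. In particular some hypothesis is needed in Theorem \ref{T:A}. We do not decide whether $\overline{M}_{17}$ and $\overline{M}_{18}$ are uniruled: pencils with $C^2\le 6$ are not covered, nor are those with $K_Y-C$ effective and $C^2\le (g+1)/2$.

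The proof starts from Sernesi's inequality \cite[Theorem 5.2]{Se}. For $g\ge 16$ it forces $K_Z^2\le 3p_g-4$. The canonical image of $Z$ is then either a rational surface of small degree or a divisor on a threefold of small degree. Looking for such a threefold among the quadrics through a canonical surface is an idea of Castelnuovo and Reid \cite{Re}, and in our range it succeeds thanks to a theorem of Petrakiev \cite{Pe}. We show that a general curve cannot lie on these varieties. In most cases they would decompose the hyperplane series of $C$ in a way forbidden by Brill--Noether--Petri theory. One numerical case requires Teixidor's Petri theorem in rank two \cite{Te}, and some rational surfaces require a count of parameters.

In \S\ref{S:curves} we collect what is needed on general curves. The numerical estimates are in \S\ref{S:estim}. Non-birational canonical maps are excluded in \S\ref{S:nonbir}, and birational ones in \S\ref{S:bir}. Theorems \ref{T:A} and \ref{T:B} are deduced in \S\ref{S:end}, where we also lower the bound of \cite{Se} for elliptic surfaces from $16$ to $12$.

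\section{General curves}\label{S:curves}

We follow \cite[Definition 4.3]{Se}. A nonsingular curve $C\subset Y$ is a \emph{general curve moving in a positive dimensional linear system} if it is a general fibre of a family of pairs $C_u\subset Y_u$, over a nonsingular connected base, such that $\dim|C_u|\ge 1$ for all $u$ and the map from the base to $M_g$ is dominant. The hypotheses of Theorem \ref{T:A} are open in such a family. We may and do assume that $C$ is \emph{very general} in $M_g$.

For $a\ge1$ put
\[
d(a)=g+a-1-\lfloor g/a\rfloor .
\]
This is a non-decreasing function of $g$. The following facts are known.

\begin{prop}\label{P:gen}
Let $C$ be a very general curve of genus $g\ge 3$.
\begin{description}
\item[(i)] {\rm (Gieseker \cite{Gi})} For every line bundle $B$ the map $H^0(B)\otimes H^0(K_C-B)\to H^0(K_C)$ is injective. Hence $h^0(B)h^1(B)\le g$; if $h^0(B)\ge a$ then $\deg B\ge d(a)$; and if $h^0(B)\ge 2$ then $H^0(K_C-2B)=0$.
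\item[(ii)] The Jacobian of $C$ is simple. Hence $C$ has no map of degree $\ge 2$ onto a curve of positive genus.
\item[(iii)] {\rm (Teixidor \cite[Theorem 1.1]{Te})} For every semistable bundle $E$ of rank two with $\det E=K_C$, the map $S^2H^0(E)\to H^0(S^2E)$ is injective.
\end{description}
\end{prop}

\begin{definition}\rm
An irreducible nondegenerate variety $X\subset\P^{p-1}$ \emph{splits with type $(a,b)$} if there is an $a\times b$ matrix $M$ of linear forms which has rank $\le1$ on $X$ and satisfies $u^tMv\ne0$ for all nonzero constant vectors $u,v$.
\end{definition}

A splitting is inherited by nondegenerate subvarieties, and it pulls back under linear projections. An $n$-dimensional rational normal scroll in $\P^{p-1}$, possibly a cone, splits with type $(2,p-n)$. The Veronese surface and the cones over it split with type $(3,3)$. More generally, let $X'\to X$ be a desingularization with hyperplane class $H$ and $h^0(H)=p$. If $h^0(F)\ge a$ and $h^0(H-F)\ge b$ for a divisor $F$ on $X'$, then multiplication of sections gives a splitting of type $(a,b)$.

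\begin{lemma}\label{L:split}
Let $C$ be very general, let $L$ be a special line bundle on $C$, and let $V\subset H^0(L)$ have dimension $p$. If the image of $C$ in $\P^{p-1}$ splits with type $(a,b)$, then
\[
ab\le p\qquad\hbox{and}\qquad \deg L\ge d(a)+d(b).
\]
\end{lemma}

\proof The matrix defines a map $\O_C^{b}\to L^{\oplus a}$ whose image is a line bundle $B_2$. Put $B_1=L-B_2$. The entries are products $s_it_j$ with $s_1,\dots,s_a\in H^0(B_1)$ and $t_1,\dots,t_b\in H^0(B_2)$. The condition $u^tMv\neq0$ says that the $s_i$ are linearly independent, and so are the $t_j$. This gives the second inequality. Since $L$ is special, $B_2$ is a subsheaf of $K_C-B_1$. By Proposition \ref{P:gen}(i) the $ab$ elements $s_it_j\in V$ are linearly independent. \qed

The next lemma uses the description of the cokernel of a multiplication map by extensions, as in Green--Lazarsfeld \cite{GL}.

\begin{lemma}\label{L:16}
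Let $C$ be very general of genus $16$, and let $L$ have degree $20$ and $h^0(L)\ge7$. Then $h^0(L)=7$, and the image of $S^2H^0(L)\to H^0(2L)$ has dimension at least $24$.
\end{lemma}

\proof Put $A=K_C-L$. By Proposition \ref{P:gen}(i) we have $h^0(L)=7$, $h^0(A)=2$ and $H^0(L-A)=0$. Also $h^0(2L)=25$. We may assume that the map is not surjective. A nonzero element of $H^0(2L)^\vee=\mathrm{Ext}^1(L,A)$ vanishing on its image gives a non-split extension
\[
0\to A\to E\to L\to0
\]
which is exact on global sections. So $\det E=K_C$ and $h^0(E)=9$.

Suppose that $B\subset E$ is a line subbundle of degree $15+t$ with $t\ge0$. It maps nontrivially to $L$, and not isomorphically, so $t\le4$. We have $h^0(B)+h^1(B)\ge 9$ and $h^0(B)-h^1(B)=t$. Hence $h^0(B)h^1(B)\ge(81-16)/4>16$, which is impossible. Therefore $E$ is stable.

It follows that $h^1(S^2E)=0$ and $h^0(S^2E)=45=\dim S^2H^0(E)$. By Proposition \ref{P:gen}(iii), $S^2H^0(E)\cong H^0(S^2E)$. So the image in the statement equals the image of $H^0(S^2E)\to H^0(2L)$. By the sequence
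\[
0\to E\otimes A\to S^2E\to L^{\otimes2}\to0
\]
its codimension is $h^1(E\otimes A)=h^0(E\otimes A^{-1})\le 1+h^0(L-A)=1$. \qed

The last lemma of this section is a count of parameters in the manner of Severi.

\begin{lemma}\label{L:rat}
Let $C$ be very general of genus $g\ge7$, and let $T$ be a nonsingular rational surface with $K_T^2\ge0$. If $C$ is birational to a curve $\bar C\subset T$, then
\[
-K_T\cdot\bar C\ge 2g-12+2K_T^2 .
\]
\end{lemma}

\proof Put $b=-K_T\cdot\bar C$. On a fixed $T$, a family of integral curves of geometric genus $g$ and anticanonical degree $b$ has dimension at most $h^0(N')$. Here $N'$ is the normal sheaf of the normalization map of a general member modulo torsion (Arbarello--Cornalba \cite{AC}; see also \cite[\S3.B]{HMo}). Since $\deg N'\le 2g-2+b$, this dimension is at most $\max(g,g-1+b)$.

If $T\ne\P^2$, then $T$ is obtained from some $\mathbb F_n$ by $8-K_T^2$ blow-ups, whose centres depend on $16-2K_T^2$ parameters. The group $\mathrm{Aut}(\mathbb F_n)$ has dimension $\ge6$. It acts on our curves with finite stabilizers. Indeed, a connected group preserving such a curve fixes it pointwise, hence fixes at least three points of a general line of the ruling. So the curves in question depend on at most
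\[
10-2K_T^2+\max(g,g-1+b)
\]
moduli. The same number results for $T=\P^2$, whose group has dimension $8$. There are countably many families to consider and $C$ is very general, so this number is at least $3g-3$. Since $g+10<3g-3$, the maximum is $g-1+b$, and the lemma follows. \qed

\section{The numerical estimates}\label{S:estim}

From now on $C$ is a general curve of genus $g\ge3$ moving in a positive dimensional linear system on a non-ruled surface $Y$. Let $\sigma:Y\to Z$ be the morphism onto the minimal model. We put
\[
p=p_g(Z),\quad K^2=K_Z^2,\quad k=h^0(K_Y-C),\quad L=\O_C(\sigma^*K_Z),\quad \ell=\deg L .
\]
Write $K_Y=\sigma^*K_Z+E_1+\dots+E_n$, where the $E_i$ are the total transforms of the exceptional curves. Then
\[
A:=K_C-L=\O_C(C+E_1+\dots+E_n)
\]
is effective. So $L$ is special and
\begin{equation}\label{E:ell}
\ell\le 2g-2-C^2 .
\end{equation}
Replacing $C$ by a very general member of $|C|$ changes none of these numbers. Thus we can assume, when needed, that $C$ is not contained in a given proper closed subset of $Y$.

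The inequality in the next proposition is contained in the proof of \cite[Theorem 6.2]{Se}.

\begin{prop}\label{P:basic}
The surface $Y$ is regular, and
\begin{equation}\label{E:basic}
2K^2+\ell\le 10p+12-2g+k .
\end{equation}
\end{prop}

\proof Since $C$ moves in a linear pencil, $J(C)\to\mathrm{Alb}(Y)$ is surjective. If $q(Y)>0$, it is an isogeny by Proposition \ref{P:gen}(ii). All nonsingular members of the pencil then have Jacobian isogenous to $\mathrm{Alb}(Y)$, so the pencil is isotrivial by Torelli's theorem. By \cite[Proposition 4.7]{Se} this implies that $Y$ is ruled. Hence $q(Y)=0$.

Sernesi's inequality \cite[Theorem 5.2]{Se} states that, for a general curve moving in a positive dimensional linear system on a surface which is not irrational ruled,
\begin{equation}\label{E:ser}
10\chi(\O_Y)-2K_Y^2\ge 4(g-1)-C^2-h^0(K_Y-C).
\end{equation}
A $(-1)$-curve $E$ with $E\cdot C\le1$ deforms with the pair $(Y,C)$. Contracting it does not change $p,K^2,k,\ell$. After such contractions we have $E_i\cdot C\ge2$ for all $i$, because $C$ is nef and each $E_i$ contains a $(-1)$-curve. Then $K_Y^2=K^2-n$ and
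\[
4(g-1)-C^2=2(g-1)+K_Y\cdot C\ge 2(g-1)+\ell+2n .
\]
Substituting in (\ref{E:ser}), with $\chi(\O_Y)=p+1$, gives (\ref{E:basic}). \qed

The contractions just made do not decrease $C^2$, and we assume from now on that they have been performed. The next proposition reduces case (ii) of Theorem \ref{T:A} to case (i). Its proof filters the canonical system by multiples of $C$, as in Xiao's method \cite{Xi}.

\begin{prop}\label{P:k}
If $g\ge16$ and $C^2\ge g/2+1$, then $k=0$.
\end{prop}

\proof Put $C_Z=\sigma(C)$ and $e=\deg A\ge C^2\ge g/2+1$. Let $v_j$ be the rank of the restriction of $H^0(K_Z-jC_Z)$ to $C$. Then $k=\sum_{j\ge1}v_j$ and $p=v_0+k$. Since $C_Z$ moves, $v_{j+1}\le v_j$. We have $\sigma^*C_Z=C+\sum(E_i\cdot C)E_i$, so $\O_C(\sigma^*C_Z)-A$ is effective and
\[
v_j\le h^0(K_C-(j+1)A).
\]
The degrees of $K_C-2A$, $K_C-3A$, $K_C-4A$ are at most $g-4$, $g/2-5$, $-6$ respectively.

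Suppose that $k>0$, so that $v:=v_1\ge1$. Proposition \ref{P:gen}(i) gives
\[
h^0(A)=1,\qquad v(v+3)\le g,\qquad v_2\le1,\qquad v_3=0 .
\]
Hence $v_0\le h^0(L)=g-e$. Since $\ell=2g-2-e$, inequality (\ref{E:basic}) gives
\begin{equation}\label{E:k}
2K^2\le 6g-9e+14+11k .
\end{equation}

Assume $v_2=1$. Then $k=v+1$ and $K_Z-2C_Z$ is effective, so $K^2\ge2\ell$. Now (\ref{E:k}) gives $2g+5e-33\le 11v$, and therefore $\frac92g-28\le11v$. As $g\ge16$, we get $v\ge4$. But then $g\ge7v$, and the inequality fails.

Assume $v_2=0$, so that $k=v$. Let $M$ be the moving part of $|K_Z-C_Z|$. Since $K_Z$ and $M$ are nef,
\[
K^2\ge K_Z\cdot C_Z+K_Z\cdot M\ge \ell+C_Z\cdot M\ge \ell+d(v).
\]
Now (\ref{E:k}) gives $7e-2g-18+2d(v)\le 11v$, and therefore
\[
\tfrac32g-11+2d(v)\le 11v .
\]
This is false for $v=1$. For $v\ge2$ we have $d(v)\ge g/2+v-1$, so $\frac52g-13\le9v$. As $g\ge16$, we get $v\ge3$. But then $g\ge6v$, and the inequality fails. \qed

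In the rest of this section and in the next two we assume, in order to reach a contradiction, that
\begin{equation}\tag{$*$}
g\ge16,\qquad k=0,\qquad C^2\ge7 .
\end{equation}
Then $H^0(K_Z)$ restricts isomorphically onto a subspace $V\subset H^0(L)$ of dimension $p$. By (\ref{E:ell}) we have $\ell\le 2g-9$. Combining this with (\ref{E:basic}) gives $2K^2+2\ell\le10p+3$, that is,
\begin{equation}\label{E:ell2}
\ell\le 5p+1-K^2 .
\end{equation}

\begin{prop}\label{P:table}
Under $(*)$ we have $p\ge4$, and $K^2$ is bounded as follows:
\[
\begin{array}{c|cccccc}
p&4&5&6&7&8&\ge9\\ \hline
K^2\le&2&6&10&14&19&3p-4
\end{array}
\]
\end{prop}

\proof The case $p=0$ contradicts (\ref{E:basic}). For $p\ge1$ we have $\ell\ge d(p)$, so
\[
2K^2\le 10p+12-2g-d(p).
\]
The right hand side is a decreasing function of $g$. For $g=16$ and $p=1,\dots,8$ we have
\[
d(p)=0,\ 9,\ 13,\ 15,\ 17,\ 19,\ 20,\ 21,
\]
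and the right hand side equals $-10,-9,-3,5,13,21,30,39$. This proves the statement for $p\le8$, except that we must exclude $p=7$, $K^2=15$. In that case $2g+\ell\le52$, which forces $g=16$ and $\ell=20$. The image of $S^2V\to H^0(2L)$ has dimension at most $h^0(2K_Z)=K^2+p+1=23$. This contradicts Lemma \ref{L:16}.

Let $p\ge9$. We claim that $g\ge p+7$. This is clear if $g\ge2p$. Otherwise it follows from $g+p-2\le d(p)\le\ell\le 2g-9$. For $g=p+7$ we have $d(p)=2p+5$, and the right hand side above equals $6p-7$. Hence $K^2\le3p-4$. \qed

Let $\varphi:Z\dashrightarrow S\subset\P^{p-1}$ be the canonical map onto its image. The image of $C$ under $V$ is a nondegenerate curve in $S$. So \emph{Lemma \ref{L:split} applies to every splitting of a variety containing $S$.}

If $S$ were a curve, it would be the rational normal curve, because $Z$ is regular. It would split with type $(2,p-1)$, whereas $2(p-1)>p$. Hence $S$ is a surface and $Z$ is of general type. We put $\delta=\deg S$.

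Moreover $V$ maps $C$ birationally onto its image. Otherwise the image would be rational by Proposition \ref{P:gen}(ii). Then $L-2B$, and with it $K_C-2B$, would be effective for some pencil $B$.

\section{Non-birational canonical maps}\label{S:nonbir}

\begin{prop}\label{P:bir}
Under $(*)$ the map $\varphi$ is birational.
\end{prop}

\proof Suppose not. Then $p-2\le\delta\le K^2/2$. Put $\pi=\delta-p+2$. Proposition \ref{P:table} shows that
\begin{equation}\label{E:pi}
p\ge5,\qquad 0\le\pi\le p/2,\qquad\hbox{and}\qquad p\ge7\ \hbox{ if }\ \pi\ge2 .
\end{equation}
In particular $\delta<2(p-2)$.

If $\pi=0$, then $S$ has minimal degree, so it is a scroll or the Veronese surface \cite{EHm}. It splits with type $(2,p-2)$, or with type $(3,3)$ and $p=6$. Both contradict Lemma \ref{L:split}. So $\pi\ge1$.

Let $T\to S$ be the minimal desingularization and $H$ the hyperplane class. Since $Z$ dominates $T$, we have $q(T)=0$ and $h^0(H)=p$. On a general member of $|H|$, the bundle $H$ has degree $\delta<2(p-2)$ and $p-1$ sections. By Clifford's theorem it is nonspecial, so this curve has genus $\pi$. Then $K_T\cdot H=\pi-p<0$, and $T$ is rational.

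The adjoint divisor $J=K_T+H$ has $h^0(J)=\pi$ and $J\cdot H=2\pi-2$. It is nef. Indeed, a curve $E$ with $J\cdot E<0$ would have $E^2<0$ and $K_T\cdot E<0$. It would be a $(-1)$-curve with $H\cdot E=0$, and $T$ has no such curve.

Suppose that $\pi\ge2$ and $|J|$ is composed with a pencil $|F|$. Then $J-(\pi-1)F$ is effective, so $H\cdot F\le2$. A general $F$ spans at most a plane, and $h^0(H-F)\ge p-3$. Thus $S$ splits with type $(2,p-3)$. As $p\ge7$, this contradicts Lemma \ref{L:split}.

Two cases remain.
\begin{itemize}
\item $\pi=1$. Then $J$ is numerically trivial by the Hodge index theorem, and $K_T^2=\delta\ge4$.
\item $|J|$ maps $T$ onto a surface in $\P^{\pi-1}$. Then $J^2\ge\pi-2$, and by (\ref{E:pi})
\[
K_T^2=J^2-2J\cdot H+H^2\ge p-2\pi\ge0 .
\]
\end{itemize}
In both cases Lemma \ref{L:rat} applies to the image $\bar C\subset T$ of $C$. Since $H\cdot\bar C\le\ell\le2g-9$, we obtain
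\[
J\cdot\bar C\le(2g-9)-(2g-12+2K_T^2)=3-2K_T^2 .
\]
In the first case this is absurd. In the second, $\bar C$ passes through a general point of $T$, so it is not contracted by $|J|$. Then $C$ has a pencil of degree $\le3$, which is impossible. \qed

\section{Canonical surfaces}\label{S:bir}

We need the following extension of Castelnuovo's lemma. The case $\theta=0$ is due to Castelnuovo, the case $\theta=1$ to Eisenbud and Harris \cite[Chapter 3]{Ha}, and the cases $\theta=2,3$ to Petrakiev \cite{Pe}.

\begin{theorem}\label{T:pet}
Let $\Gamma\subset\P^r$, $r\ge4$, be a general hyperplane section of an irreducible nondegenerate curve in $\P^{r+1}$. Suppose that $h_\Gamma(2)=2r+1+\theta$ with $0\le\theta\le3$, that $r\ge6$ if $\theta=3$, and that $\Gamma$ has at least $2r+3+2\theta$ points. Then $\Gamma$ lies on a curve of degree at most $r+\theta$.
\end{theorem}

We keep assuming $(*)$, so that $\varphi$ is birational. Put $r=p-3$.

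\begin{lemma}\label{L:W}
We have $p\ge7$, and $S$ lies on an irreducible threefold $W\subset\P^{p-1}$ of degree $r+\alpha<\delta$, where
\[
0\le\alpha\le K^2-3p+7\le3 .
\]
\end{lemma}

\proof Resolve the base points of $|K_Z|$, and let $D$ be a general member of the moving part $|M|$. It is a nonsingular irreducible curve, birational to a hyperplane section $\bar D$ of $S$, and $M^2=\delta\le K^2$. Let $\Lambda\cong\P^r$ be a general linear subspace and $\Gamma=S\cap\Lambda$.

By adjunction $K_D-2M|_D$ is effective. Clifford's theorem gives
\[
\delta+1\ge h^0(D,2M)\ge h_{\bar D}(2)\ge p-1+h_\Gamma(2).
\]
In particular $h_\Gamma(2)<\delta$. Since $h_\Gamma(2)\ge\min(\delta,2r+1)$, we can write $h_\Gamma(2)=2r+1+\theta$ with $\theta\ge0$. Then
\[
K^2\ge\delta\ge3p-7+\theta .
\]
By Proposition \ref{P:table} we get $p\ge7$ and $K^2-3p+7\le3$. More precisely, $\theta=0$ if $p=7$, $\theta\le2$ if $p=8$, and $\theta\le3$ if $p\ge9$. Also $\delta\ge3r+2+\theta\ge2r+3+2\theta$. By Theorem \ref{T:pet}, $\Gamma$ lies on a curve of degree $\le r+\theta$. Some irreducible component $B$ of this curve contains more than $2\deg B$ points of $\Gamma$. Hence $B$ lies on every quadric containing $S$.

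Let $W$ be an irreducible component, containing $B$, of the intersection of the quadrics through $S$. Since $\Lambda$ is general of codimension two, $\dim W\ge3$. Since $W$ contains a point of $\Gamma$, generality of $\Lambda$ also gives $S\subset W$. Thus
\[
h_W(2)=h_S(2)\le h^0(2K_Z)=K^2+p+1 .
\]
By Proposition \ref{P:table} this is less than $5p-10$. An irreducible nondegenerate variety of dimension $\ge4$ in $\P^{p-1}$ imposes at least $5p-10$ conditions on quadrics. So $\dim W=3$. By Bertini's theorem $W\cap\Lambda=B$, and $r\le\deg W\le r+\theta<\delta$. \qed

Let $W'\to W$ be a desingularization and $H$ the hyperplane class. Let $T\in|H|$ and $B'\in|H_{|T}|$ be general members. Thus $B'$ is the normalization of the curve section $B$ of $W$.

\begin{lemma}\label{L:W2}
We have $q(W')=q(T)=0$ and $h^0(W',H)=p$. The surface $T$ is rational, $B'$ has genus $\alpha$, and $h^0(K_{W'}+2H)\ge\alpha$.
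\end{lemma}

\proof The curve $B\subset\P^r$ has degree $r+\alpha<2r$. By Castelnuovo's bound its arithmetic genus is at most $\alpha\le3$. So $B$ is not singular at all the points of $\Gamma$, and $S\not\subset\mathrm{Sing}(W)$. Let $S'\subset W'$ be the strict transform of $S$.

We have $K_T\cdot H=2g(B')-2-(r+\alpha)<0$, so $T$ is ruled. By Kawamata--Viehweg vanishing $H^1(\O_{W'})\cong H^1(\O_T)$. Suppose that this space is nonzero. The Albanese map of $W'$ is constant on $S'$, because $S'$ is birational to the regular surface $Z$. So the Albanese map of $T$ contracts $S'\cap T$. But all curves contracted by the Albanese map of an irrational ruled surface are rational, whereas $S'\cap T$ contains a curve birational to $D$, of genus at least $\delta+1$. Hence $q(W')=q(T)=0$, and $T$ is rational.

No nonzero section of $H$ vanishes on $S'$, because $H^3=r+\alpha<\delta=H^2\cdot S'$. So $H^0(W',H)$ injects into $H^0(K_Z)$, and $h^0(W',H)=p$. By regularity $h^0(B',H)=r+1$. This bundle is nonspecial, so $g(B')=\alpha$.

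Finally, the restrictions
\[
H^0(K_{W'}+2H)\to H^0(K_T+H)\to H^0(K_{B'})
\]
are surjective, because $H^1(K_{W'}+H)=0$ and $H^1(K_T)=0$. \qed

\begin{lemma}\label{L:W3}
We have $\alpha\ge1$ and $p\ge8$. The threefold $W$ splits with type $(2,p-4)$, or with type $(3,b)$ for some $b\ge\max(3,p-6)$.
\end{lemma}

\proof If $\alpha=0$, then $W$ has minimal degree \cite{EHm}. It splits with type $(2,p-3)$, or with type $(3,3)$ and $p=7$. Both contradict Lemma \ref{L:split}. So $\alpha\ge1$. By Lemma \ref{L:W} and Proposition \ref{P:table} we get $p\ge8$, and $p\ge9$ if $\alpha=3$.

\smallskip
\emph{The cases $\alpha=2,3$.} The system $|K_{W'}+2H|$ has dimension at least $\alpha-1$, and $(K_{W'}+2H)\cdot H^2=2\alpha-2$.

Suppose that it is composed with a pencil $|F|$. Then $F\cdot H^2\le2$, so a general $F$ spans at most a $\P^3$. Hence $h^0(H-F)\ge p-4$, and we get type $(2,p-4)$.

Otherwise a general member $F$ of the moving part is irreducible, $h^0(F)\ge3$ and $F\cdot H^2\le2\alpha-2$. So $F$ spans at most a $\P^{2\alpha-1}$, and we get type $(3,p-2\alpha)$. In both cases $p-2\alpha\ge\max(3,p-6)$.

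\smallskip
\emph{The case $\alpha=1$, $W$ nonsingular.} Take $W'=W$. The divisor $K_W+2H$ is effective of degree $0$, so $K_W=-2H$. Thus $W$ is a del Pezzo threefold of degree $p-2\ge6$. By the classification of Iskovskikh and Fujita \cite[(8.11)]{Fu} it is one of the following:
\[
\begin{array}{l|c|c}
W&p&\hbox{splitting}\\ \hline
\P^1\times\P^1\times\P^1&8&(2,4)\\
\hbox{a divisor of bidegree $(1,1)$ in }\P^2\times\P^2&8&(3,3)\\
\hbox{the blow-up of $\P^3$ at a point}&9&(3,4)\\
\hbox{$\P^3$ embedded by quadrics}&10&(3,4)
\end{array}
\]

\smallskip
\emph{The case $\alpha=1$, $W$ singular.} Following Fujita, we project from a singular point $w$.

Suppose that $W$ is not a cone with vertex $w$. The image is then a nondegenerate threefold in $\P^{p-2}$ of degree at most $(p-2)-2$, which is the minimal degree. If it is a scroll we get type $(2,p-4)$. Otherwise it is the cone over the Veronese surface, $p=8$, and we get type $(3,3)$.

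Suppose that $W$ is a cone with vertex $w$. Its base is isomorphic to a general hyperplane section, so it is a linearly normal rational surface in $\P^{p-2}$ of sectional genus $1$. On the minimal desingularization of this surface $H$ is anticanonical, as in the case $\pi=1$ of Proposition \ref{P:bir}. If this desingularization is $\P^2$, then $p=11$ and we get type $(3,6)$. Otherwise it has a ruling $|F|$ with $H\cdot F=2$. Then $h^0(H-F)\ge(p-1)-3$, and we get type $(2,p-4)$. \qed

\begin{theorem}\label{T:main}
The three conditions $(*)$ are incompatible.
\end{theorem}

\proof Assume $(*)$. By Lemmas \ref{L:W} and \ref{L:W3} we have $p\ge8$ and $K^2\ge3p-6$. Hence (\ref{E:ell2}) gives
\[
\ell\le2p+7 .
\]
We apply Lemma \ref{L:split} to the splitting found in Lemma \ref{L:W3}.

If the type is $(2,p-4)$, then $2(p-4)\le p$, so $p=8$ and $\ell\le23$. But $\ell\ge d(2)+d(4)\ge9+15=24$.

If the type is $(3,b)$, then $3\max(3,p-6)\le p$, so $p=9$ and $\ell\le25$. But $\ell\ge2d(3)\ge26$. \qed

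\section{General curves on non-ruled surfaces}\label{S:end}

\noindent\emph{Proof of Theorem \ref{T:A}.} Case (i) is Theorem \ref{T:main}. In case (ii) suppose that $g\ge16$. Then $C^2\ge9$, and $h^0(K_Y-C)=0$ by Proposition \ref{P:k}. So we are in case (i). \qed

\noindent\emph{Proof of Theorem \ref{T:B}.} Suppose that $g\ge16$, and put $N=\O_C(C)$.

In case (a) we have $h^0(N)\ge2$, so $C^2\ge g/2+1$ and Theorem \ref{T:A}(ii) applies. In case (b) we have $C^2\ge8$ and Theorem \ref{T:A}(i) applies.

In case (c) the bundle $2N$ is effective and nonspecial, so $C^2\ge g/2\ge8$. If $K_Y-C$ were effective, then, since $C$ moves, it would have a section not vanishing identically on $C$. This would make $K_C-2N$ effective, contrary to $h^1(2N)=0$. So Theorem \ref{T:A}(i) applies again.

Sharpness is shown by the next example. \qed

\begin{example}\rm
Bruno and Verra \cite{BV} show that a general curve $C$ of genus $15$ lies, with degree $19$, on a nonsingular complete intersection $Y\subset\P^6$ of four quadrics. There $N=\O_C(C)$ is a base point free $g^1_9$ and $\dim|C|=2$. This realizes case (a), as well as both hypotheses of Theorem \ref{T:A}.

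Now blow up a general point $x\in C$. The strict transform moves in a pencil and has self-intersection $8$, and $h^0(K_Y-C)$ is still zero. This realizes (b). Since $h^0(2N)=4$ and $h^1(2N)=0$, we have $h^1(2N-2x)=0$ for general $x$. So the same surface realizes (c).
\end{example}

\begin{remark}\rm
Theorem \ref{T:A} fails for $g=16$ if both (i) and (ii) are dropped. By \cite{FV} and \cite[Theorem 4.9]{Se} there is a non-isotrivial fibration over $\P^1$ whose fibres are general curves of genus $16$. Its pullback under a general cover $\P^1\to\P^1$ of large degree has $p_g>0$, hence is non-ruled.
\end{remark}

\begin{remark}\rm
If $Y$ has Kodaira dimension $0$ or $1$, then $g\le12$, with no assumption on $C^2$. For elliptic surfaces the bound in \cite[Theorem 6.3]{Se} is $16$.

Indeed, here $K^2=0$. Also $k=0$, because $K_Z$ is either numerically trivial or of degree zero on the elliptic fibres, which $C$ meets. If $p\ge3$, the canonical image is a rational normal curve, contrary to Lemma \ref{L:split}. If $p\le1$, then (\ref{E:basic}) gives $g\le11$. If $p=2$, it gives $g/2+1\le\ell\le32-2g$, so $g\le12$.
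\end{remark}

\end{document}
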